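\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cp}{\mathit{cap}}

\begin{document}
\title{The Optimal Leading Constant for Online Busy-Time Scheduling\\ on Heterogeneous Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies online busy-time scheduling with machine types of arbitrary capacities and cost rates. Each job must be placed on a machine when it starts, without knowledge of its length, and a machine is paid for whenever it runs a job. The best competitive ratio was known to be $\Theta(\mu)$, where $\mu$ is the ratio of the longest to the shortest job length. We determine its leading constant. For every $\eps>0$, we give a deterministic algorithm that is $((5+\eps)\mu+O(\eps^{-15}))$-competitive for all sets of machine types and does not need to know $\mu$. We also prove that no deterministic algorithm is $(5-\eps)\mu$-competitive. The optimal ratio is therefore $(5+o(1))\mu$, whereas it is $(1+o(1))\mu$ on identical machines.
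\end{abstract}

\section{Introduction}

In busy-time scheduling on heterogeneous machines (BSHM), jobs with sizes and fixed execution intervals are assigned to machines of several types. A type has a capacity and a cost rate, and we pay that rate for as long as a machine of the type is nonempty. This is the problem faced by a cloud customer who rents servers from a price list. We consider the online setting in which the length of a job is unknown until it ends.

The case of identical machines is well understood. Offline, there are constant-factor approximations for uniform sizes \cite{flammini,kumar} and for arbitrary sizes \cite{ren16}. Online, Li, Tang and Cai \cite{li} proved a lower bound of $\mu$ on the competitive ratio, and Ren {\em et al.} \cite{ren17} showed that First Fit is $(\mu+3)$-competitive. If lengths are revealed on arrival, the ratio drops to $\Theta(\sqrt{\log\mu})$ \cite{azar}.

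Much less is known with several types. Ren and Tang \cite{ren20} obtained $O(\mu)$-competitive algorithms when the cost per unit of capacity is monotone in the capacity. Liu and Tang \cite{liu21} removed this assumption, giving an offline $O(1)$-approximation and an $O(\mu)$-competitive algorithm for all sets of types. They round the cost rates to powers of $8$ and lose further constant factors in the analysis, which their journal version \cite{liu22} tightens. To our knowledge, no lower bound beyond that for identical machines was known. Calinescu {\em et al.} \cite{calinescu} studied a different online model, with flexible jobs of equal size and length. For unit lengths they proved that the deterministic ratio lies between $4$ and $8$.

We improve the online theorem of \cite{liu21,liu22} to the best possible leading constant.

\begin{theorem}\label{thm:upper}
For every $\eps\in(0,1)$, there is a deterministic online algorithm for BSHM with competitive ratio at most $(5+\eps)\mu+O(\eps^{-15})$. The hidden constant is absolute, and the algorithm needs no advance information about job lengths.
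\end{theorem}

\begin{theorem}\label{thm:lower}
For every $\mu\ge1$ and $\eps>0$, there is a set of machine types on which every deterministic online algorithm has competitive ratio at least $(5-\eps)\mu$.
\end{theorem}

If $\mu$ is known, taking $\eps=\mu^{-1/16}$ gives the ratio $5\mu+O(\mu^{15/16})$. We do not know whether $5\mu+O(1)$ is attainable, and we do not address the offline ratio.

The constant is $4+1$. Buying ever larger machines for an unknown load costs a factor $4$, as in online bidding \cite{chrobak}. Between purchases, an algorithm can also be forced to spend one more copy of the optimum on small machines, for jobs that the optimum fits into its large machine. Our algorithm solves a fluid form of this problem with ratio exactly $5$ (Section \ref{sec:fluid}). Section \ref{sec:online} reduces BSHM to the fluid problem, and Section \ref{sec:lower} gives the lower bound.

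We borrow several ideas. The comparison with one-shot scheduling is from \cite{liu21}, and the adversary that keeps one job alive on every machine is from \cite{li}. Describing a price list by a few lines is familiar from buy-at-bulk network design \cite{guha}. Thresholds that rise with the load come from online knapsack \cite{zhou}.

\section{Problem Definition}

Each job $J\in\J$ has a size $s(J)$ and is active during a half-open time interval. Machine type $i$ has capacity $g_i$, cost rate $r_i$ and {\em density} $d_i=r_i/g_i$, and machines of every type are available in any number. We may assume $g_1<g_2<\cdots$ and $r_1<r_2<\cdots$. Let $m(J)$ be the smallest type with capacity at least $s(J)$. The active jobs on a machine must fit within its capacity, and the machine costs its rate per unit of time in which it has an active job.

Jobs are presented one at a time, at their start times, and are assigned irrevocably. For the analysis we scale time so that all lengths lie in $[1,\mu]$. We write $\J(t)$ for the jobs active at time $t$ and $\OPT$ for the optimal offline cost. The competitive ratio is the supremum of the algorithm's cost divided by $\OPT$. The longer verifications are given in the appendices.

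\section{Preliminaries}

\subsection{One-shot scheduling}

For a set of jobs $X$, let $F(X)$ be the least total cost rate of machines that hold all of $X$ at once, without splitting jobs. The function $F$ is monotone and subadditive, and $\OPT\ge\int F(\J(t))\,dt$.

\begin{proposition}\label{pro:window}
If all jobs of $X\subseteq\J$ start in $[x,y)$ and have length at least $L$, then $L\,F(X)\le\int_x^{y+L}F(\J(t))\,dt$.
\end{proposition}
\begin{proof}
For $\theta\in[0,L)$, each job of $X$ is active at one of the times $x+\theta+kL<y+L$, $k=0,1,\dots$. Apply subadditivity and integrate over $\theta$.
\end{proof}

\subsection{Fluid scheduling}

In the {\em fluid problem}, the types have strictly decreasing densities and there is no time. Jobs arrive one by one, each with a size $s(J)$ and a rent $\rho(J)\in(0,\infty]$. Jobs can be split arbitrarily. Each portion is either {\em rented}, at cost $\rho(J)$ per unit of size, or {\em absorbed} by spare capacity of any machine bought so far. A type-$i$ machine is bought for $r_i$. Let $C$ be the total spent so far on rent and machines.

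\begin{theorem}\label{thm:fluid}
There is an online fluid algorithm that fills one machine at a time, buys types in nondecreasing order, and gives each job a price $p(J)\le\rho(J)s(J)$ such that the following always hold.

(a) $\sum_Jp(J)\le C$, and for each type $i$ there is $k\in[0,d_i]$ with
\[
C\le5\Big(r_i-kg_i+\sum_J\min\{p(J),k\,s(J)\}\Big).
\]

(b) Just after a type-$j$ machine is bought, every type $i$ satisfies $d_j\le3d_i$ or $C\le5r_i$.
\end{theorem}

The bracket in (a) serves as a lower bound on solutions whose lowest-density machine has type $i$.

\section{The Fluid Setting}\label{sec:fluid}

\subsection{Blocks}

We draw type $i$ as the point $(g_i,r_i)$. ``Above'' and ``below'' allow equality. The algorithm follows a sequence of {\em blocks}, which is computed in advance from the largest type downwards.

A block is specified by a {\em last type} $z$ and a number $A\ge r_z$. Put $D=d_z$ and $G=A/D$. The {\em cover line} of a type $j\le z$ is the line through $j$ with slope $\max\{d_j/3,D/2\}$. The {\em main type} $e$ is the smallest $j\le z$ such that the types $j+1,\dots,z$ are all above the cover line of $j$. We write $g,r,d$ for the parameters of $e$, $U$ for its cover line, and $\sigma$ for the slope of $U$. Since $U(0)>0$ and $z$ is above $U$,
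\begin{equation}\label{eq:block}
\max\{d/3,D/2\}=\sigma\le d/2,\qquad \sigma<D,\qquad U(G)\le A,\qquad Dg\ge2r-A .
\end{equation}
The top block is special: both $e$ and $z$ are the largest type, $\sigma=d/2$, and $A=\infty$. In any other block, $R$ denotes the cost rate of the main type of the block above it.

A block other than the top one is {\em ramped} if $r>4A/5$ and, in addition, the block above is ramped or $R>8A/5$. All other blocks are {\em plain}. Each block has a convex curve $\varphi$ on $[0,g]$ that joins $(0,r/2)$ to $(g,r)$. In a plain block, $\varphi(x)=r/2+dx/2$. In a ramped block, put
\[
c=\frac{r-2A/5}{g},\qquad u=\frac{r-4A/5}{c},\qquad \Lambda(x)=\frac{2A}5+cx,\qquad
\varphi(x)=\begin{cases}r/2+cx^2/(2u)&x\le u,\\ \Lambda(x)&x\ge u.\end{cases}
\]
In both cases $\varphi\le U$ on $[0,g]$.

Primes refer to the next block down. Its last type $z'$ is the largest type $j<e$ strictly below $\varphi$, and $A'=\max\{r_{z'},r/2\}$. Thus $A'<r\le2A'$, $D'>d$, $G'\le g$ and $A'\le\varphi(G')$. Every type larger than $z'$ has cost rate at least $A'$. If $z'$ does not exist, we have reached the bottom block, and we put $z'=G'=0$, $A'=r/2$ and $D'=\infty$.

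In a ramped block, (\ref{eq:block}) gives $d<4D/3$, so $\sigma=D/2$. {\em Statements about a ramped block use units in which $D=1$ and $U(x)=(1+x)/2$.} Put $\eta=1-r$. Then
\begin{equation}\label{eq:ramped}
g=2r-1,\quad r\le1\le A=G<\tfrac54r,\quad \tfrac12\le c\le\tfrac23,\quad u\le\tfrac g3,\quad \tfrac{cu}2\le\tfrac1{10},\quad c(g-u)=\tfrac25A.
\end{equation}

Each block also has an {\em entry line} $L$, whose slope we call $\kappa$. In a plain block, $L=\varphi$ and $\kappa=d/2$. For ramped blocks, $L$ is provided by the next lemma, which is proved in Appendix \ref{app:geometry}.

\begin{lemma}\label{lem:geometry}
A ramped block has a number $\beta\le3/4$ with $3A/5\le\beta\le3A/5+2\eta/5$, and a line $L$ with $L(0)>0$ and slope $\kappa\ge0$, with the following properties. Put $\nu=\max\{r,2A'-\frac23\kappa G'\}$.

(1) $\max\{\kappa,c\}\le D'/2$, $A'\le\beta$ and $\nu\le5\beta/3$.

(2) $L(3G'/4)\ge\max\{\nu/2,7A'/8\}$.

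(3) If $\kappa\le c$, then $L$ is tangent to $\varphi$. If $\kappa<c$, then also $\kappa=3cG'/(2u)$ and $\nu=r$.

(4) If $\kappa>c$, then $\kappa\le9/10$, $L$ meets $\Lambda$ at height $\beta$, $L\le U$ on $[0,1/2]$, and each of the types $z'+1,\dots,e$ is above $L$ or above $U$.
\end{lemma}

For a block other than the top one, a superscript $+$ refers to the block above. Its {\em exit level} is $h=A$ if the block above is plain, and $h=\nu^+/2=\max\{R/2,A-\kappa^+G/3\}$ otherwise. The top block has $h=R=\infty$. Since $\kappa^+\le D/2$, we have $\max\{R/2,5A/6\}\le h\le A$.

\subsection{The fluid algorithm: $ALG_{fluid}$}

The algorithm keeps a current machine, a threshold $\tau$ and a number $v$. A portion of $J$ is rented if $\rho(J)\le\tau$, and is absorbed by the current machine otherwise. Its price is $\min\{\rho(J),\tau\}$ per unit of size.

Normally $\tau$ equals a value $\cp$ set by the current block. The exception is the {\em ramp} of a machine bought in a ramped block, meaning the first $u$ units of its capacity. While its load is $y<u$, we use $\tau=\min\{\cp,\kappa+cy/u\}$. Here $\kappa,c,u$ belong to the block that bought the machine, even if that block has been left.

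The number $v$ grows by the price of each portion, except for portions absorbed in a ramp. Put $N=C-v$. The algorithm starts in the bottom block with $v=r/2$, and regards the nonexistent current machine as full. To {\em leave} a block is to enter the block above, keeping the current machine. A block is left as soon as $v$ reaches $h$. Until then the following rules apply.

\begin{itemize}
\item {\em Plain block.} We have $\cp=d/2$ while $v<r$, and $\cp=\sigma$ afterwards. Whenever the machine is full, leave if $N+R\le4v$, and otherwise buy a machine of type $e$.

\item {\em Ramped block, waiting stage.} We have $\cp=\kappa$ while $v<3/4$, and $\cp=\min\{\kappa,1/2\}$ afterwards. When the machine is full, leave if $\kappa\ge1/2$ and $N+2A\le4v$. Otherwise buy a machine of type $e$ and begin the working stage. If $v$ reaches $h$ during the waiting stage and $\kappa<1/2$, subtract the {\em penalty} $cu/2$ from $v$ on leaving.

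\item {\em Ramped block, working stage.} If $v\ge\beta$ at the purchase, then $\cp=1/2$. Otherwise $\cp=c$ while $v<r$, and $\cp=1/2$ afterwards. Leave when the machine is full.
\end{itemize}

A block is entered with $v\le A'<h$, so $v\le h\le A$ throughout the block. By Lemma \ref{lem:geometry}(1) and the monotonicity of densities,
\begin{equation}\label{eq:caps}
\text{after a block has been left, all values of $\cp$ are at most its $D/2$.}
\end{equation}

\subsection{$ALG_{fluid}$ achieves ratio $5$}

The first lemma bounds the cost by $v$. It is proved in Appendix \ref{app:account}.

\begin{lemma}\label{lem:account}
At all times $N\le4v$, that is, $C\le5v$.
\end{lemma}

We now show that $v$ is a lower bound. Let $Q(k)$ be the total price so far when each price per unit of size is truncated at $k$. The function $Q$ is concave and nondecreasing, with $Q(0)=0$. The {\em value} of a line $P(x)=\alpha+kx$ is $V(P)=\alpha+Q(k)$. For lines with nonnegative slopes,
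\begin{equation}\label{eq:compare}
P\le\bar P\text{ on }[0,x]\quad\Longrightarrow\quad V(\bar P)\ge\min\{V(P),\bar P(x)\}.
\end{equation}
This is clear if $\bar P$ is at least as steep as $P$. Otherwise put $y=Q(k)/k$. Then $V(P)=P(y)$, and concavity gives $V(\bar P)\ge\bar P(y)$. Now distinguish $y\le x$ from $y>x$.

\begin{lemma}\label{lem:lines}
At all times, each type $i$ has some $k\in[0,d_i]$ with $r_i-kg_i+Q(k)\ge v$.
\end{lemma}
\begin{proof}
If $i$ is larger than the last type of the current block, then $r_i\ge A\ge v$ and we take $k=0$. For each block entered so far, we maintain the line $U$ and a {\em left line}, initially $L$. Both have positive intercept and value at least $v$, each of the types $z'+1,\dots,z$ is above one of them, and the left line has slope at least $\tau$. These properties imply the lemma. Note that the value of a line with slope at least $\tau$ grows at least as fast as $v$.

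{\em Entering a block.} In the bottom block $L(0)=r/2=v$. Otherwise consider the cover line $U'$ of the block below. It has slope at least $D'/2\ge\kappa$, and $U'(G')\le A'$. In a plain block we get $U'\le L$ on $[0,G']$, and $L(G')\ge A'\ge v$. In a ramped block, $U'(3G'/4)\le7A'/8$. By Lemma \ref{lem:geometry}(2), $U'\le L$ on $[0,3G'/4]$, and $L(3G'/4)\ge\nu/2\ge v$. In both cases (\ref{eq:compare}) gives $V(L)\ge v$.

{\em The line $U$.} Suppose that a ramped block with $\kappa>c$ makes its purchase with $v<\beta$. We then replace its left line by $\Lambda$, which has value at least $v$ by (\ref{eq:compare}) and Lemma \ref{lem:geometry}(4). Now consider the moment of entry, or any time at which $\cp>\sigma$. In a waiting stage, $v\le3/4=U(1/2)$ and the left line is below $U$ on $[0,1/2]$. In the other cases, $v\le r=U(g)$ and the left line is below $U$ on $[0,g]$. Hence $V(U)\ge v$ by (\ref{eq:compare}). At all other times $\tau\le\sigma$, so this inequality persists.

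{\em Increases of $\tau$.} By the rules and (\ref{eq:caps}), $\tau$ increases only within a ramp or at a penalty. It can overtake only those left lines that are tangents to the parabolic part of a curve $\varphi$. When this happens, we rotate the tangent so that its slope stays equal to $\tau$. As its slope $k$ increases, its intercept falls at rate $uk/c$, which is at most the capacity $g$ of its block.

Let $\tau$ increase in the ramp of a machine bought in block $B$, and use the parameters of $B$. Then $\kappa<c$ and $\tau\ge\kappa$. An increase $d\tau$ absorbs size $(u/c)\,d\tau$. This adds $(u\tau/c)\,d\tau$ to the value of every left line and leaves $v$ unchanged, which pays exactly for rotating the line of $B$. It also pays for the line of any lower block, whose capacity is at most $G'\le u\kappa/c\le u\tau/c$.

At a penalty in block $B$, we rotate the line of $B$ to slope $1/2$, losing at most $cu/2$. If $\tau$ jumps, it goes from $\kappa$ to at most $1/2$. Lower lines then lose at most $G'(1/2-\kappa)\le(u\kappa/c)(1/2-\kappa)\le cu/2$. The penalty covers both losses.

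Finally, a block entered while a ramp of an earlier block is in progress needs no rotation during that ramp. Its left line has slope at least $\cp$ while it is the current block, and slope at least its $D/2$ once it has been left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fluid}]
The threshold never exceeds the density of the current machine, so the total price is at most $C$. The rest of (a) follows from Lemmas \ref{lem:account} and \ref{lem:lines}, since $Q(k)\le\sum_J\min\{p(J),k\,s(J)\}$. For (b), a type $i\le z$ has $d<3D\le3d_i$ by (\ref{eq:block}), and a type $i>z$ has $C\le5v\le5A\le5r_i$.
\end{proof}

\section{The Online Setting}\label{sec:online}

Throughout this section, $\eps$ is smaller than a suitable absolute constant.

\subsection{The one-shot algorithm: $ALG_{shot}$}

We first treat jobs that arrive online and never end. The algorithm puts each job either on a {\em shared} machine or on a {\em private} machine of type $m(J)$ that holds nothing else.

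\begin{theorem}\label{thm:shot}
There are $\lambda=5+O(\eps)$ and $K=O(\eps^{-7})$ such that, after any sequence $X$ of jobs,

(1) the shared machines of $ALG_{shot}$ have total cost rate at most $\lambda F(X)$;

(2) every set $Y$ of privately placed jobs satisfies $\sum_{J\in Y}r_{m(J)}\le KF(Y)$.
\end{theorem}

We describe the algorithm here and analyze it in Appendix \ref{app:shot}. Round the cost rates up to powers of $1+\eps$, and keep only the largest type with each rate. This changes $F$ by a factor of at most $1+\eps$. The rates that are at most $y$ now sum to at most $2y/\eps$.

{\em Runs.} Put $\Gamma=\eps^{-7}$. Type $i$ is {\em efficient} if $d_i<d_j$ for all $j<i$ with $r_j\ge r_i/\Gamma$. Split the efficient types into {\em runs}, starting a new run whenever the cost rate jumps by a factor larger than $\Gamma$. Let $b_n$ be the smallest rate in run $n$, with $b_n=\infty$ after the last run.

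Among the types with rate in $[b_n/\Gamma,b_{n+1})$, let $\mathcal M_n$ consist of those whose density is lower than that of every smaller type in this range. Its members with rate at least $b_n$ are exactly run $n$. Hence consecutive members differ in rate by a factor of at most $\Gamma$.

For $n>1$, we also add to $\mathcal M_n$ a {\em dummy} type with rate $r_1$. Its capacity is so small that its density exceeds $3\max_id_i$ and $5\max_ir_i/g_1$. Thus every $\mathcal M_n$ has a type of rate $r_1$. {\em Instance $n$} is a copy of $ALG_{fluid}$ on $\mathcal M_n$, with all capacities multiplied by $1-\eps$. It is started when it receives its first job.

{\em Heavy and light jobs.} The {\em level} is the total cost of all instances plus $\eps^8\sum r_{m(J)}$, summed over the heavy jobs so far. Let $J$ arrive at level $a$. Among the types that fit $J$ and have rate at most $a/\eps$, let $i(J)$ have the lowest density, with ties going to the smaller type. If $i(J)$ does not exist or $s(J)>g_{i(J)}/\Gamma$, then $J$ is {\em heavy} and is placed privately.

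Otherwise $J$ is {\em light}. Then $i(J)$ is efficient, since a type witnessing the contrary would also fit $J$. The {\em rent type} of $J$ is a lowest-density type that fits $J$ and has rate at most $\eps^2a$. Let $\rho(J)$ be its density, or $\infty$ if there is none. We give $J$ to the instance $n$ with $\eps^3b_n\le a<\eps^3b_{n+1}$.

{\em Placing a light job.} Each instance keeps a credit for each rent type, initially zero. Add to it the size of the part of $J$ that was absorbed. If the credit is now at least $s(J)$, subtract $s(J)$ and call $J$ {\em poured}. Otherwise call $J$ {\em leased}. A job with no rent type is entirely absorbed, and is poured.

A leased job with rent type $i$ is placed privately if $s(J)>\eps g_i$, and otherwise by Next Fit on shared machines of type $i$.

For poured jobs, lay the machines of the instance along a line in order of purchase, each occupying a length equal to the size it has absorbed. The poured jobs take consecutive intervals from the left. They never run past the end, because credits are nonnegative. Let $M(J)$ be the machine in which the interval of $J$ ends.
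\begin{itemize}
\item If $M(J)$ is a dummy, $J$ goes to one shared type-$1$ machine reserved for this instance. This is feasible, since the dummies have total capacity at most $g_1$ by Theorem \ref{thm:fluid}(b).
\item Otherwise, if $s(J)$ is at most $\eps$ times the true capacity of $M(J)$, then $J$ goes to $M(J)$ as a shared machine. Only one interval ending in $M(J)$ can begin before it, so this is feasible.
\item Otherwise $J$ is placed privately.
\end{itemize}

\subsection{The online algorithm: $ALG_{online}$}

Let $\tilde F(X)$ be the total cost rate of $ALG_{shot}$ when run on $X$ alone. Then $F\le\tilde F\le\tilde KF$, where $\tilde K=K+\lambda$. Put $W=\lceil\tilde K/\eps\rceil$.

Starting at the first arrival, the algorithm divides time into {\em rounds}. A round that starts at time $x$ ends at the first time $y$ at which some completed job has length at most $y-x$. Let $L_i$ be the length of round $i$, and $X_i$ the set of jobs that start in it. The definition gives three facts: $L_1\ge L_2\ge\dots\ge1$; the jobs of $X_i$ stay active until round $i$ ends; and they have length at least $L_{i+1}$.

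Rounds are grouped into {\em phases}. A phase ends with round $i$ as soon as it has at least $W$ rounds and $\tilde F(X_i)\le\frac1W\sum_j\tilde F(X_j)$, where $j$ ranges over the rounds of the phase. The jobs of each phase are placed by a fresh copy of $ALG_{shot}$, on new machines, ignoring departures.

\subsection{Proof of Theorem \ref{thm:upper}}

By Proposition \ref{pro:window}, $L_{i+1}F(X_i)$ is at most the integral of $F(\J(t))$ over rounds $i$ and $i+1$. Hence
\begin{equation}\label{eq:rounds}
\sum_iF(X_i)\le\sum_iL_{i+1}F(X_i)\le2\,\OPT.
\end{equation}

{\em Shared machines after their phase.} These are busy for at most $\mu$ more time, at a total rate of at most $\lambda F(X)$, where $X$ is the job set of the phase. For the jobs outside the last round, Proposition \ref{pro:window} with $L=1$ bounds $F$ by the integral of $F(\J(t))$ over the phase. The last rounds of all phases contribute at most $\frac1W\sum_i\tilde F(X_i)\le2\eps\,\OPT$. The total cost is at most $\lambda(1+2\eps)\mu\,\OPT$.

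{\em Shared machines during their phase.} At time $t$ in round $i$, their rate is at most $\lambda F(\J(t))+\lambda\sum_jF(X_j)$, where $j$ ranges over the earlier rounds of the phase. Over the first $W$ rounds of a phase, each $X_j$ contributes at most $WL_{j+1}F(X_j)$ to the integral of this sum. In a later round $i$, the sum is at most $W\tilde KF(X_{i-1})$, because round $i-1$ did not end the phase. By (\ref{eq:rounds}), the total cost is at most $\lambda(1+2W+2W\tilde K)\,\OPT$.

{\em Private machines.} By Theorem \ref{thm:shot}(2), the private machines of any one phase have rate at most $KF(\J(t))$ at time $t$. Counting each of them during its own phase and the next gives at most $2K\,\OPT$. Let $Y$ be the private jobs of a phase that outlast the next phase. That phase has length at least $W$, so the integral of $F(\J(t))$ over it is at least $WF(Y)$. The jobs of $Y$ cost at most $\mu KF(Y)$. Over all phases, this is at most $(\mu K/W)\,\OPT\le\eps\mu\,\OPT$.

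The three bounds sum to $((5+O(\eps))\mu+O(\eps^{-15}))\,\OPT$. Rescaling $\eps$ completes the proof. \qed

\section{The Lower Bound}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $\alpha\in(1,4)$ and $q>1$. We first recall the online bidding argument \cite{chrobak}. Let $1=y_0<y_1<\dots<y_m$ and $S_i=y_1+\dots+y_i$, and suppose that $S_{i+1}<\alpha y_i$ for all $0\le i<m$. For $i\ge2$ we get $S_{i+1}<\alpha(S_i-S_{i-1})\le\frac\alpha4S_i^2/S_{i-1}$. So the ratios $S_{i+1}/S_i>1$ start below $\alpha$ and shrink by a factor $\alpha/4$ at each step. Therefore $m$ and $y_m$ are bounded in terms of $\alpha$. Choose $n$ so that $q^n$ exceeds the bound on $y_m$, and then a large integer $B\ge5q^n+1$.

For $k=1,\dots,n$, there is a {\em large} type with capacity $B^{2k+1}$ and rate $q^k$, and a {\em small} type with capacity $B^{1-2k}$ and rate $B^{1-4k}$. A {\em class-$k$} job has size $B^{-2k}$ and {\em weight} $B^{-4k}$. It fits the $j$-th small type only if $j\le k$. Hence the weight on a small machine is at most its rate, and each job on it weighs at most $1/B$ of that rate. Conversely, a set of jobs of total weight $w$ can be packed, class by class, on small machines of total rate at most $w+1/B$.

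All jobs start at time $0$. Let $y=q^{k-1}$ be the highest rate of a large machine opened so far, with $y=1$ initially. The adversary presents a class-$k$ job and repeats. It stops when one of the following happens:
\begin{itemize}
\item a large machine of rate above $y$ is opened, and the large machines now have total rate $S\ge\alpha y$;
\item the total weight $\Pi$ reaches $5q^n$.
\end{itemize}
By the choice of $n$, no class above $n$ is needed. Below, $y$ and $k$ keep their values from just before the last job.

Apart from its first job, a large machine of the $j$-th type receives only jobs of classes above $j$. It therefore holds weight at most $2/B$. The total rate $C$ of the algorithm's machines satisfies $C\ge\Pi+(1-2/B)S$ and $C\ge1$. All jobs fit on one machine of rate $qy$, since their total size is at most $\Pi B^{2k}\le B^{2k+1}$. Put $Z=\min\{\Pi,qy\}$. Then all jobs can be packed at rate $Z+1/B$. Under either stopping rule,
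\[
C\ge\big(1+(1-2/B)\alpha/q\big)Z .
\]

The adversary now gives length $\mu$ to one job on each machine, and length $1$ to all others. The algorithm pays $\mu C$. The long jobs have total weight at most $C/B$, so they can be packed at rate $2C/B$. Thus $\OPT\le Z+3\mu C/B$. Taking $\alpha$ close to $4$, $q$ close to $1$ and $B$ large makes $\mu C/\OPT$ at least $(5-\eps)\mu$. If no job has length $1$, we add a class-$n$ job of length $1$ at negligible cost.
\end{proof}

\appendix
\bigskip
{\noindent\Large\bf APPENDICES}

\section{Proof of Lemma \ref{lem:geometry}}\label{app:geometry}

Let $H(x)=3x/(1+2x)$. This function is concave, and $\min\{U,H\}$ equals $H$ on $[0,1/2]$ and $U$ on $[1/2,1]$. A point $(x,y)$ is strictly above $H$ exactly when $y/x>3-2y$.

{\em Step 1: every type $j<e$ is strictly above $\min\{U,H\}$.} Otherwise take the largest counterexample $j$. The lines through $j$ with slopes $1/2$ and $d_j/3$ both pass below $(1,1)$. So the cover line of $j$ is below $\min\{U,H\}$ on $[g_j,1]$, and below the line $y=x$ for $x\ge1$. The types between $j$ and $e$ are above $\min\{U,H\}$, and the types $e,\dots,z$ are above both $U$ and $y=x$. Hence $j+1,\dots,z$ are above the cover line of $j$, contradicting the choice of $e$.

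{\em Step 2: the number $\beta$.} Put $m=1-4A/5$, so that $0\le\eta\le m\le1/5$. Then $\Lambda(1)=1+\theta$, where $\theta=\eta m/(1-2\eta)\in[0,\frac53\eta m]$. Thus $\Lambda(1/3)\ge3/5=H(1/3)$, while $\Lambda\le U\le H$ on $[1/2,g]$. Let $(\gamma,\beta)$ be a crossing of $\Lambda$ and $H$ with $\gamma\in[1/3,1/2]$. We have $\beta\in[3/5,3/4]$ and $\varphi=\Lambda\le H$ on $[\gamma,g]$.

Let $T$ be the line through $(\gamma,\beta)$ and $(1,1)$. It has slope $\beta/(3\gamma)$ and intercept $2\beta/3$. Comparing it with $\Lambda$ gives
\[
0\le\beta-\tfrac35A=\tfrac32\,\theta\,\frac{\gamma}{1-\gamma}=\frac{\theta\beta}{2(1-\beta)}.
\]
First, $\gamma\le1/2$ and $\theta\le m/3$ give $\beta\le3A/5+m/2=(3-m)/4$. Substituting this back gives
\[
\beta-\tfrac35A\le\tfrac56\,\eta\,\frac{m(3-m)}{1+m}\le\tfrac7{18}\eta\le\tfrac25\eta .
\]

In the bottom block, take $L\equiv r/2$; all claims are then immediate. Otherwise, $z'$ is below $\varphi\le U$, so it is strictly above $H$ by Step 1. Thus $D'>3-2A'$, and $(G',A')$ is strictly above $H$ and below $\varphi$. It follows that $G'<\gamma$, $A'\le\beta$ and $D'/2>k_0$, where
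\[
k_0=3/2-\beta=\beta/(2\gamma)\in[3/4,9/10].
\]
In particular $c<D'/2$.

The parabola $\pi(x)=\beta(5+x^2/\gamma^2)/6$ has tangent $T$ at $\gamma$, so $\Lambda\le T\le\pi$ on $[0,\gamma]$. On $[0,u]$, the difference $\pi-\varphi$ is affine in $x^2$ and nonnegative at both ends. So $\varphi\le\pi$ on $[0,\gamma]$. With $\zeta=G'/\gamma<1$, we obtain $A'\le\beta(5+\zeta^2)/6$. Since also $r\le1\le5\beta/3$,
\begin{equation}\label{eq:nu}
\kappa\ge k_0\zeta\quad\Longrightarrow\quad\nu\le5\beta/3 .
\end{equation}

{\em Step 3: the case $k_0\zeta>c$.} Let $L$ pass through $(\gamma,\beta)$ with slope $\kappa=k_0\zeta$. Then (1) holds by (\ref{eq:nu}). We have $L\le\Lambda\le\varphi$ on $[0,\gamma]$. On $[\gamma,1/2]$, $L$ is below the chord of $H$, which has slope $k_0$. Step 1 now gives (4). Moreover,
\[
L(3G'/4)=\tfrac\beta6\big(5+(1-\tfrac32\zeta)^2\big)\ge\tfrac56\beta\ge\nu/2,\qquad
L(3G'/4)-\tfrac78\pi(G')=\tfrac\beta{48}(1-\zeta)(13-11\zeta)\ge0,
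\]
which proves (2).

{\em Step 4: the case $k_0\zeta\le c$.} Let $L$ be the tangent to $\varphi$ at $x_0=\min\{u,3G'/2\}$. Its slope is $\kappa=cx_0/u$, and $L(x)=r/2+\kappa(x-x_0/2)$. If $\kappa=c$, then (\ref{eq:nu}) applies. If $\kappa<c$, then $2A'\le r+c(G')^2/u=r+\frac23\kappa G'$, so $\nu=r$. This proves (1) and (3).

For (2), note that $L(3G'/4)\ge r/2$. The gap $\varphi(G')-L(G')$ is zero if $G'\ge u$. Otherwise it equals
\[
\kappa(x_0-G')^2/(2x_0)\le\kappa x_0/18\le\min\{\kappa G'/12,\ 1/90\}.
\]
Hence $L(3G'/4)\ge A'-\kappa G'/3$, and so $L(3G'/4)\ge\nu/2$. Finally, $L(0)\ge2A/5$ and $A'\le\beta\le4A/5-3/25$. Therefore
\[
L(3G'/4)=\tfrac34L(G')+\tfrac14L(0)\ge\tfrac34A'-\tfrac1{120}+\tfrac1{10}A\ge\tfrac78A'. \qquad\qed
\]

\section{Proof of Lemma \ref{lem:account}}\label{app:account}

Let $\ell$ be the unused capacity of the current machine outside its ramp. The machine is full exactly when $\ell=0$. Renting raises $v$ and leaves $N$ unchanged. Absorbing in a ramp changes none of $v,N,\ell$. Absorbing size $x$ outside a ramp raises $v$ and lowers $N$ by $\cp\cdot x$. So $N\le4v$ needs to be checked only at purchases and penalties.

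We prove by induction that a plain block is entered with
\begin{equation}\label{eq:P}
N-2\kappa\ell\le v+r/2,\qquad N-\kappa\ell\le3r/2,\qquad\text{and}\quad(v\ge r/2\ \text{ or }\ N+r\le4v),
\end{equation}
and that a ramped block is entered with
\begin{equation}\label{eq:Q}
N-\kappa\ell\le\nu,\qquad\text{and}\quad(v\ge\nu/2\ \text{ or }\ N+\max\{N,r\}\le4v).
\end{equation}
Both hold at the start. On entry we always have $\ell\le G'\le g$.

\subsection{Plain blocks}

Throughout the block,
\begin{equation}\label{eq:inv}
N-d\ell+r/2\le v+\max\{v,r\}.
\end{equation}
This holds on entry by (\ref{eq:P}), and a purchase does not change $N-d\ell$. Per unit of size absorbed outside a ramp, both sides grow by $d/2$ while $v<r$. Afterwards the left side grows by $d-\sigma$, and the right side by $2\sigma\ge d-\sigma$.

Consider a purchase, with $N$ and $v$ taken just before it. If $v\ge r/2$, then (\ref{eq:inv}) gives $N+r\le4v$. If $v<r/2$, no machine of type $e$ has been filled yet, and $N+r\le4v$ persists from (\ref{eq:P}). So the purchase keeps the invariant of the lemma. This is all we need for the top block.

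For other blocks, use units with $A=D=G=1$. Then $r\le1\le R\le2$ and $g\ge2r-1$. At a purchase, $4v<N+R$. By (\ref{eq:inv}), this gives $N<R-r$ if $v\ge r$, and $N<(2r+R)/3$ if $v<r$. Put $M=\max\{R,(5r+R)/3\}\ge2r$. We claim that throughout the block
\begin{equation}\label{eq:M}
N\le M-(g-\ell)/2 .
\end{equation}
It holds after each purchase. On entry, $N-\ell/2\le3r/2+(d-1)g/2=2r-g/2$. It is preserved because $\cp\ge1/2$.

Write $k=\kappa^+\le1/2$. Then (\ref{eq:M}) gives $N-k\ell\le M-kg$. The block is left either with $v=h$, or with $\ell=0$ and $N+R\le4v$.

{\em The block above is ramped.} Here $r\le4/5$ and $\nu^+=\max\{R,2-2k/3\}$. We have $5r-4\le k(3g-4/3)$. This is clear for $g\ge4/9$, and otherwise $5r-4\le(5g-3)/2\le(3g-4/3)/2$. Thus $5r-3kg\le2\nu^+$, and $M-kg\le\nu^+$.

If $v=h=\nu^+/2$, then (\ref{eq:Q}) follows. In the other exit it remains to check $N\le2v$. This follows from (\ref{eq:inv}) if $v\ge r/2$, and from $N\le4v-R$ otherwise.

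{\em The block above is plain.} Here $h=1$, and $k\ge1-R/2$ because $(G,A)$ is below $\varphi^+$. The last condition of (\ref{eq:P}) is immediate. The second holds because
\[
(5r+R)/3-k(2r-1)\le(5+R)/3-k\le2/3+5R/6\le3R/2 .
\]
For the first condition we use
\[
M-g/2\le\max\{R,(2r+R)/3+1/2\}\le\min\{R+r/2,\ 1+R/2\}.
\]
Suppose that the exit has $\ell=0$, so $N\le R+r/2$. If $v\le r$, then (\ref{eq:inv}) gives $N-v\le r/2\le R/2$. If $v>r$, it gives $N-v\le N/2-r/4\le R/2$.

Suppose instead that $v=1$. We need $M-(g-\ell)/2-2k\ell\le1+R/2$ for $0\le\ell\le g$. This is clear if $M=R$ or $\ell=0$. By linearity, only the case $\ell=g$ with $M=(5r+R)/3$ remains. Put $\delta=2-R\le2k$. It suffices that
\[
5r-4\le\delta(3g-1/2).
\]
For $r\le4/5$, this is clear if $g\ge1/6$, and otherwise the left side is below $-1$. For $r>4/5$, the block is plain only because $R\le8/5$. Then the right side is at least $\frac25(6r-7/2)\ge5r-4$.

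\subsection{Ramped blocks}

We show that the block is left in one of two situations:
\[
\text{(E1)}\ \ v=h\ \text{ and }\ N\le\min\{2A,\ 5A/3+\ell/2\};\qquad
\text{(E2)}\ \ N\le5A/3\ \text{ and }\ N+2h\le4v.
\]

{\em The waiting stage.} Throughout this stage, $N\le\nu+\kappa G'\le5\beta/3+\beta/2\le13/8<5A/3$. So an exit without a penalty satisfies (E1) or (E2). Just before a penalty, Lemma \ref{lem:geometry}(3) and (\ref{eq:ramped}) give $N\le r+\frac23cu\le17/15$. The penalty is at most $1/10$. Afterwards $N<5A/3$ and $4v-N\ge4h-17/15-1/2\ge2h$, since $h\ge5/6$. This is (E2), and it includes $N\le4v$.

{\em The purchase.} Let $N_0,v_0$ be the values just before it. Let $w_0$ be the size absorbed outside a ramp during the waiting stage while $\cp=1/2<\kappa$. Then
\begin{equation}\label{eq:wait}
N_0\le\nu+\tfrac25w_0\le\tfrac53\beta+\tfrac25w_0,\qquad\text{and}\qquad v_0\ge\tfrac34+\tfrac12w_0\ \text{ if }w_0>0 .
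\end{equation}
We also have
\begin{equation}\label{eq:afford}
N_0+\max\{N_0,r\}\le4v_0 .
\end{equation}
Indeed, either this persists from (\ref{eq:Q}), or $2v_0\ge\nu+w_0\ge\max\{N_0,r\}$. So the purchase keeps the invariant of the lemma.

Next we claim that $N_0+r\le2A-\eta/6$. Recall that $5\beta/3\le A+2\eta/3$, which proves the claim if $w_0=0$. If $w_0>0$, then $\kappa>1/2$, and the algorithm did not leave. Hence $3+2w_0\le4v_0<N_0+2A$. With (\ref{eq:wait}), this gives $4N_0<7A-3+10\eta/3$, and the claim follows from $A\ge1$.

We have $cg\ge2A/5$ and $cg-3g/5\le\eta/5$. Therefore
\[
\frac A3-\frac{g-u}2=\frac A3\cdot\frac{cg-3g/5}{cg}\le\frac\eta6 .
\]
During the working stage $\cp\ge1/2$, so $N\le2A-\eta/6-(g-u-\ell)/2\le\min\{2A,5A/3+\ell/2\}$. An exit at $v=h$ thus satisfies (E1).

{\em The machine becomes full.} It suffices to show $4v-N\ge2A$, which gives (E2). Let $\Delta$ be the total price absorbed outside the ramp of this machine. Then $N=N_0+r-\Delta$ and $v\ge v_0+\Delta$.

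Suppose $v_0\ge\beta$. Then (\ref{eq:wait}) gives $4v_0-N_0\ge7\beta/3\ge7A/5$, and $\Delta=A/(5c)$. Hence $4v-N\ge7A/5-r+A/c$. Put $y=r/A\in(4/5,1]$. On this range $y^2-\frac95y+\frac{19}{25}\le0$, so
\[
\frac1c\ge\frac{2y-1}{y-2/5}\ge y+\frac35 .
\]
This gives $4v-N\ge2A$.

Suppose $v_0<\beta$. Let $w$ be the size absorbed outside the ramp after $v$ has reached $r$, and put $\xi=\max\{N_0-r,0\}$. By (\ref{eq:ramped}), $\Delta=2A/5-(c-1/2)w\ge2A/5-w/6$. By (\ref{eq:afford}),
\[
4v-N\ge\xi+5\Delta,
\]
which suffices if $w=0$. If $w>0$, then $v\ge r+w/2$, so also $4v-N\ge2r-\xi+2w+\Delta$. The average of the two bounds is $r+w+3\Delta\ge r+6A/5\ge2A$.

{\em The block above.} Again write $k=\kappa^+\le1/2$, and recall that $G=A$.

Suppose the block above is ramped, so that $2h=\nu^+\ge\max\{R,5A/3\}$. Under (E1), $N-k\ell\le2A-2kA/3\le\nu^+$. Under (E2), $N\le\nu^+$ and $N+\nu^+\le4v$. Both give (\ref{eq:Q}).

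Suppose it is plain. Then $h=A$, $R>8A/5$ and $R/2\ge A-kA$. Under (E1),
\[
N-2k\ell\le\max\{5A/3,\ 2A-4kA/3\}\le v+R/2 .
\]
Under (E2), $N-v\le3N/4-A/2\le3A/4<R/2$. In both cases $N\le2A\le3R/2$, and the last condition of (\ref{eq:P}) holds. \qed

\section{Proof of Theorem \ref{thm:shot}}\label{app:shot}

\subsection{Three estimates}

{\em Heavy jobs.} Let $Y$ be a set of heavy jobs, and consider a machine with parameters $g,r,d$ in an optimal packing of $Y$. A job on it that arrived at level at least $\eps r$ has $r_{m(J)}\le r_{i(J)}<\Gamma s(J)d$. These jobs contribute at most $\Gamma r$ to $\sum r_{m(J)}$. Of the other jobs, all but the last contribute at most $\eps r/\eps^8$ by the definition of the level, and the last contributes at most $r$. Hence
\begin{equation}\label{eq:heavy}
\sum_{J\in Y}r_{m(J)}\le3\eps^{-7}F(Y).
\end{equation}

{\em Growth of the level.} A light job $J$ that arrives at level $a$ leaves the level at most $16a/\eps$. To see this, let $J$ go to instance $n$. The earlier prices sum to at most $a$. If $i(J)$ is in run $n$, Theorem \ref{thm:fluid}(a) with $i=i(J)$ bounds the new cost of the instance by $5(a/\eps+a)$. Otherwise $i(J)$ is in an earlier run, so $r_{i(J)}<b_n/\Gamma\le\eps^4a$ and $p(J)\le a$. Using the type of rate $r_1\le a/\eps$ then gives the bound $5(a/\eps+2a)$.

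{\em Leased jobs.} The credit of rent type $i$ stays below $g_i$. So within an instance, the sum of $\rho(J)s(J)$ over leased jobs exceeds the fluid rent by at most $r_i$ for each rent type $i$. At level $a$, the rent types used by instance $n$ have rates at most $\eps^2\min\{a,\eps^3b_{n+1}\}$. The numbers $b_n$ grow by factors larger than $\Gamma$. Hence, over all instances,
\begin{equation}\label{eq:leased}
\sum_{J\text{ leased}}\rho(J)s(J)\le(\text{total fluid rent})+6\eps a .
\end{equation}

\subsection{Shared machines}

Let $a$ be the final level. Next Fit fills all but one machine of each rent type to at least a $1-\eps$ fraction. By (\ref{eq:leased}), the shared machines have total rate at most $(1+O(\eps))a$. It remains to prove $a\le(5+O(\eps))F(X)$.

Fix an optimal packing of $X$. We may assume that all its machines have rate below $a$, and that there is a light job. Heavy jobs contribute at most $3\eps F(X)$ to $a$, by (\ref{eq:heavy}). Call a light job {\em late} if it arrived at level at least $\eps^2a$. The fluid cost incurred for the other light jobs is at most $16\eps a$, and so is their total price. A late job packed on a machine of density $d$ and rate at most $\eps^4a$ has $p(J)\le s(J)d$, since this type was available as its rent type.

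{\em Case 1: no efficient type has rate in $[\eps^4a,a/\eps]$.} Let $j$ be the largest efficient type with rate below $\eps^4a$. Every light job fits type $j$, because $i(J)\le j$. No larger type of rate below $a$ has lower density, since the smallest such type would belong to the run of $j$. Thus $p(J)\le s(J)d$ holds for every late job, on any machine of the packing. So the late jobs have total price at most $F(X)$. At most two instances receive late jobs. Applying Theorem \ref{thm:fluid}(a) to them with the type of rate $r_1\le\eps^4a$ bounds the total fluid cost by $5F(X)+O(\eps a)$.

{\em Case 2: such an efficient type exists, in run $n$.} Then $b_n\le a/\eps$ and $b_{n+1}>a/\eps^3$. So all late jobs go to instance $n$, and every rate in $(\eps^4a,a)$ lies in $[b_n/\Gamma,b_{n+1})$. Call the machines of the packing with rate above $\eps^4a$ {\em large}. If there are none, the argument of Case 1 applies.

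Otherwise let the large machines have total capacity $S$ and total rate $Z$. Choose $i\in\mathcal M_n$ whose rate and density are at most those of a large machine of lowest density. For $0\le k\le d_i/(1-\eps)$,
\[
r_i-k(1-\eps)g_i+kS\le Z/(1-\eps),
\]
because this is linear in $k$ and holds at both ends. Apply Theorem \ref{thm:fluid}(a) with this type. Bound the terms of late jobs on large machines by $k\,s(J)$, and all other terms by $p(J)$. The cost of instance $n$ is then at most $5F(X)/(1-\eps)+O(\eps a)$.

In both cases $a\le(5+O(\eps))F(X)+O(\eps a)$, which proves part (1).

\subsection{Private machines}

Heavy jobs are covered by (\ref{eq:heavy}). For light jobs, it suffices to consider private jobs that fit together on one machine with parameters $g,r,d$, and to show $\sum r_{m(J)}=O(\Gamma r)$.

A private leased job has $r_{m(J)}<\rho(J)s(J)/\eps$. Those that arrived at level at least $r/\eps^2$ have $\rho(J)\le d$, and contribute at most $r/\eps$. After the last of the others, the level is at most $16r/\eps^3$. By (\ref{eq:leased}), they contribute $O(r/\eps^4)$.

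For a private poured job, let $g_J,r_J,d_J$ be the true parameters of $M(J)$, so that $s(J)>\eps g_J$. We claim that
\begin{equation}\label{eq:poured}
r_{m(J)}\le\Gamma s(J)d_J .
\end{equation}
If $s(J)\le g_J$, then $r_{m(J)}\le r_J<s(J)d_J/\eps$. Otherwise $i(J)$ is larger than the type of $M(J)$, so it lies in the run of the instance $n$ that received $J$. Let $j$ be the largest member of $\mathcal M_n$ that does not fit $J$. The next member fits $J$, so $r_{m(J)}\le\Gamma r_j\le\Gamma s(J)d_j\le\Gamma s(J)d_J$.

Fewer than $1/\eps$ of the jobs have $g_J\ge g$, and each of them has $r_{m(J)}\le r$. The jobs with $d_J\le3d$ contribute at most $3\Gamma r$, by (\ref{eq:poured}).

Consider the remaining jobs of an instance $n$. They have $b_n/\Gamma\le r_J<r$ and $d_J>3d$. Densities do not increase in order of purchase. Hence the sum of $s(J)d_J$ over these jobs is at most the cost of the instance just after it bought the last of their machines $M(J)$.

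If $r<b_{n+1}$, some member of $\mathcal M_n$ has rate at most $r$ and density at most $d$. Theorem \ref{thm:fluid}(b) then bounds this cost by $5r$. At most two instances satisfy $b_n/\Gamma\le r<b_{n+1}$. The instances with $b_{n+1}\le r$ receive jobs only at levels below $\eps^3r$, so together they cost at most $16\eps^2r$. By (\ref{eq:poured}), the remaining jobs contribute $O(\Gamma r)$. This proves part (2). \qed

\end{document}
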